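\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\def\J#1#2#3{\left\{#1,#2,#3\right\}}
\def\ip#1#2{\left\langle#1,#2\right\rangle}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\abs}[1]{\left|#1\right|}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\EE}{\mathbb E}

\title[Farthest points and Grothendieck's inequalities]{Farthest points and
Grothendieck's inequalities: A short proof of the Barton--Friedman conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, free of structure theory, that for each $K>\sqrt2$ every
bounded operator $T$ from a JB$^*$-triple into a Hilbert space satisfies
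$$\norm{Tx}\le K\norm{T}\norm{x}_\psi$$
for a suitable norm-one functional $\psi$. We deduce that every bounded bilinear
form $V$ on a product of two JB$^*$-triples satisfies
$$\abs{V(x,y)}\le 16\norm{V}\norm{x}_\varphi\norm{y}_\psi$$
for suitable norm-one functionals $\varphi$ and $\psi$. This reproves the
Barton--Friedman conjecture, settled by Hamhalter, Kalenda, Peralta and Pfitzner,
and lowers both constants.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of A. Grothendieck \cite{Gro}, a bounded bilinear form on a product
of two spaces of continuous functions is dominated, up to a universal constant,
by the $L^2$-norms of two probability measures. G. Pisier \cite{Pis} and
U. Haagerup \cite{Haa} carried the theorem over to C$^*$-algebras, with states in
the role of the measures. A JB$^*$-triple has no states, but T. Barton and
Y. Friedman \cite{BF} attached a pre-Hilbert semi-norm $\norm{\cdot}_\varphi$ to
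each of its norm-one functionals $\varphi$. In 1987 they stated Grothendieck's
inequality in terms of these semi-norms, together with its ``little'' version for
operators into Hilbert spaces. Another treatment is due to C.-H. Chu, B. Iochum
and G. Loupias \cite{CIL}.\smallskip

A. M. Peralta and A. Rodr\'{\i}guez-Palacios \cite{Per,PR} later noticed that
these arguments depend on a norm attainment which may fail. They saved the
inequalities by allowing two functionals for each variable, and the statement
with one functional became known as the \emph{Barton--Friedman conjecture}. It
was proved by J. Hamhalter, O. F. K. Kalenda, A. M. Peralta and H. Pfitzner
\cite{HKPP}, with any constant above $2$ in the little inequality and any
constant above $8(1+2\sqrt3)$ in the bilinear one. Their proof splits a
JBW$^*$-triple into five kinds of summands, using the Horn--Neher classification,
and treats these by means of comparison of projections, center-valued traces and
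measurable selections. For JB$^*$-algebras, Kalenda, Peralta and Pfitzner
\cite{KPP} obtained the little inequality with any constant above $\sqrt2$, again
through structure theory, and they asked for the best constant for general
JB$^*$-triples.\smallskip

The purpose of this note is to show that no decomposition is needed. We prove the
following theorem, which contains \cite[Theorem 1.1]{HKPP} because
$16<8(1+2\sqrt3)$.

\begin{thm}\label{t:main}
To each bounded bilinear form $V$ on the product of two JB$^*$-triples $E$ and
$F$ there correspond norm-one functionals $\varphi\in E^*$ and $\psi\in F^*$
such that
$$\abs{V(x,y)}\le 16\norm{V}\norm{x}_\varphi\norm{y}_\psi
\qquad(x\in E,\ y\in F).$$
\end{thm}

The new ingredient is a single observation. A weak$^*$-to-weak continuous operator
$T$ into a Hilbert space need not attain its norm, but the \emph{affine} map
$x\mapsto Tx+h$ does so for some arbitrarily small vectors $h$. This is
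M. Edelstein's theorem on farthest points \cite{Ede}. The translation by $h$ does
not change the second derivative of $\norm{Tx}^2$, and the little Grothendieck
inequality follows at once from the second order condition at a maximum.\smallskip

This argument occupies Section~\ref{s:little}, and it replaces the decomposition
and Sections 2--5 of \cite{HKPP}. In that paper the passage to bilinear forms is
made by quoting a factorization theorem from \cite{CIL}. A reader content with
the same quotation may go directly from Section~\ref{s:little} to
Section~\ref{s:proof} (see Remark~\ref{r:CIL}). So that no Grothendieck-type
theorem has to be taken on trust, Section~\ref{s:fact} gives a direct proof of the
factorization, modelled on Haagerup's work. Theorem~\ref{t:main} is derived in
Section~\ref{s:proof}.

Banach spaces are complex, JB$^*$-triples are non-zero, and $B_X$ is the closed
unit ball of $X$.

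\subsection{Definitions and background}

A \emph{JB$^*$-triple} is a Banach space $E$ with a continuous product $\J abx$,
linear and symmetric in $a,x$ and conjugate-linear in $b$, whose operators
$L(a,b)x=\J abx$ have the following properties:
$$[L(x,y),L(a,b)]=L(\J xya,b)-L(a,\J yxb),$$
and $L(a,a)$ is hermitian, has non-negative spectrum and has norm $\norm a^2$. We
write $Q(z)x=\J zxz$. A \emph{JBW$^*$-triple} is a JB$^*$-triple $M$ which has a
predual $M_*$. An $\ell_\infty$-sum of JB$^*$-triples is a JB$^*$-triple, and the
bidual of a JB$^*$-triple is a JBW$^*$-triple containing it as a subtriple. A
general reference is \cite{Chu}.\smallskip

Let $\varphi\in E^*$ and $z\in E^{**}$ satisfy
$\varphi(z)=\norm\varphi=\norm z=1$. The sesquilinear form
$(x,y)\mapsto\varphi\J xyz$ is positive and independent of the choice of $z$
\cite[Proposition 1.2]{BF}, and one defines
$$\norm x_\varphi^2=\varphi\J xxz .$$
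Clearly $\norm x_\varphi\le\norm x$.\smallskip

The one property of JB$^*$-triples that drives Section~\ref{s:little} is the
homogeneity of the ball, due to W. Kaup (\cite{Kaup}, see also
\cite[\S 3.2]{Chu}): for $\norm a<1$ the \emph{M\"obius transformation}
\begin{equation}\label{eq:mobius}
g_a(z)=a+\bigl(I-2L(a,a)+Q(a)^2\bigr)^{1/2}\bigl(I+L(z,a)\bigr)^{-1}z
\end{equation}
maps the open unit ball onto itself. We only need small $a$. Then the square root
and the inverse are given by their power series, and $g_a(B_E)\subset B_E$ by
continuity.\smallskip

The remaining facts are used in Section~\ref{s:fact} only. Every extreme point $e$
of the unit ball of a JBW$^*$-triple $M$ is a \emph{tripotent}, that is,
$\J eee=e$ \cite[Theorem 3.2.3]{Chu}. For a tripotent $e$ we have $Q(e)^3=Q(e)$,
and $P_2(e)=Q(e)^2$ is a contractive projection. Its range $M_2(e)$ is a
JBW$^*$-algebra with unit $e$, product $a\circ b=\J aeb$ and involution
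$a^*=Q(e)a$, in which $\J aae=a\circ a^*$. From the theory of JBW$^*$-algebras
\cite{HS} we use the spectral theorem for self-adjoint elements and three further
facts. A norm-one functional with value $1$ at the unit is a state. For
self-adjoint $a$ the operator $U_ab=2a\circ(a\circ b)-a^2\circ b$ is positive.
Finally, two self-adjoint elements generate a Jordan algebra which can be realized,
with its order, inside a C$^*$-algebra (the Shirshov--Cohn theorem,
\cite[\S 7.2]{HS}).

\section{The little Grothendieck inequality}\label{s:little}

For operators attaining their norm, the next theorem holds with $K=\sqrt2$; this
is what the argument of \cite[Theorem 1.3]{BF} establishes (see
\cite[Lemma 3]{PR}). In \cite{PR} a general operator is approximated by
norm-attaining ones, and the error is responsible for the second functional. We
shall leave the operator as it is and move the origin of the Hilbert space.

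\begin{thm}\label{t:little}
Let $T$ be a weak$^*$-to-weak continuous linear operator from a JBW$^*$-triple $M$
into a Hilbert space $H$, and let $K>\sqrt2$. Then some norm-one functional
$\psi\in M_*$ satisfies
$$\norm{Tx}\le K\norm T\norm x_\psi\qquad(x\in M).$$
\end{thm}

Two lemmata are needed. The first is the second order condition for a maximum on
the unit ball. Expansions of this kind go back to \cite{Haa} and \cite{BF}.

\begin{lemma}\label{l:second}
Let $E$ be a JB$^*$-triple, $z\in B_E$ and $\varphi\in E^*$. Let
$q:E\to\mathbb R$ be continuous, with $q(tx)=t^2q(x)$ for $t\in\mathbb R$. If
$q(u-z)\le\Re\varphi(z-u)$ for all $u\in B_E$, then
\begin{equation}\label{eq:second}
q(x-Q(z)x)\le\Re\varphi\J xxz-\Re\varphi\J zx{Q(z)x}\qquad(x\in E).
\end{equation}
The last term changes sign when $x$ is replaced by $\pm ix$.
\end{lemma}

\begin{proof}
For small real $t$ the point $u_t=g_{tx}(z)$ lies in $B_E$, and by
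\eqref{eq:mobius}
$$\begin{aligned}
u_t&=tx+\bigl(I-t^2L(x,x)\bigr)\bigl(z-tL(z,x)z+t^2L(z,x)^2z\bigr)+O(t^3)\\
&=z+t\,(x-Q(z)x)-t^2\bigl(\J xxz-\J zx{Q(z)x}\bigr)+O(t^3).
\end{aligned}$$
By hypothesis $q(u_t-z)+q(u_{-t}-z)\le\Re\varphi(2z-u_t-u_{-t})$. Dividing by
$2t^2$ and letting $t\to0$ we get \eqref{eq:second}. The last assertion holds
because $\J zx{Q(z)x}$ is conjugate-linear in both occurrences of $x$.
\end{proof}

The second lemma is a special case of Edelstein's theorem \cite{Ede}. We include a
proof by the iteration of J. Borwein and D. Preiss \cite{BP}.

\begin{lemma}\label{l:far}
Let $C$ be a non-empty closed subset of the unit ball of a Hilbert space $H$, and
let $\varepsilon>0$. Then there is $h\in H$ with $\norm h\le\varepsilon$ such that
$\xi\mapsto\norm{\xi+h}$ attains its maximum on $C$.
\end{lemma}

\begin{proof}
Fix numbers $t_n>0$ with sum $t=\varepsilon/(1+\varepsilon)$. Choose points
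$c_n\in C$ recursively so that the functions
$\Phi_n(\xi)=\norm\xi^2-\sum_{k<n}t_k\norm{\xi-c_k}^2$ satisfy
$$\Phi_n(c_n)\ge\sup_C\Phi_n-4^{-n}t_n
\quad\text{and, if $n>1$,}\quad\Phi_n(c_n)\ge\Phi_n(c_{n-1}).$$
Since $\Phi_{n+1}(c_{n+1})\ge\Phi_{n+1}(c_n)=\Phi_n(c_n)$, we have
$$t_n\norm{c_{n+1}-c_n}^2=\Phi_n(c_{n+1})-\Phi_{n+1}(c_{n+1})
\le\sup_C\Phi_n-\Phi_n(c_n)\le4^{-n}t_n.$$
So $(c_n)$ converges to some $c\in C$. The functions $\Phi_n$ converge uniformly on
$C$, and hence their limit $\Phi$ attains its maximum at $c$. Finally, $\Phi(\xi)$
differs by a constant from $(1-t)\norm{\xi+h}^2$, where
$h=(1-t)^{-1}\sum_nt_nc_n$ has norm at most $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:little}]
We may assume that $\norm T=1$. Write $K^2=2(1+\varepsilon)$. The set $T(B_M)$ is
weakly compact, hence closed, so Lemma~\ref{l:far} gives $h\in H$ and $z\in B_M$
with $\norm h\le\varepsilon$ and $\norm{Tu+h}\le\norm{Tz+h}$ for all $u\in B_M$.
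Define
$$\varphi(x)=2\ip{Tx}{Tz+h}\qquad(x\in M).$$
Then $\varphi\in M_*$ and $\norm\varphi\le K^2$. Writing $Tu+h=T(u-z)+(Tz+h)$ and
expanding the square of the norm, we find
$$\norm{T(u-z)}^2\le\Re\varphi(z-u)\qquad(u\in B_M).$$
The left-hand side is non-negative and not identically zero. Therefore
$\varphi(z)=\norm\varphi>0$, and $\psi=\varphi/\norm\varphi$ satisfies
$\psi(z)=\norm\psi=\norm z=1$.

Now apply Lemma~\ref{l:second}, with $q=\norm{T\,\cdot\,}^2$, to $x$ and to $ix$,
and add the results:
$$\norm{Tx-TQ(z)x}^2+\norm{Tx+TQ(z)x}^2\le2\Re\varphi\J xxz
=2\norm\varphi\norm x_\psi^2\le 2K^2\norm x_\psi^2 .$$
By the parallelogram law the left-hand side is at least $2\norm{Tx}^2$.
\end{proof}

Applying the theorem to $T^{**}:E^{**}\to H$ we obtain the version for
JB$^*$-triples.

\begin{cor}\label{c:little}
Let $T$ be a bounded linear operator from a JB$^*$-triple $E$ into a Hilbert space,
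and let $K>\sqrt2$. Then some norm-one functional $\psi\in E^*$ satisfies
$\norm{Tx}\le K\norm T\norm x_\psi$ for all $x\in E$.\qed
\end{cor}

\section{Factorization through Hilbert spaces}\label{s:fact}

Throughout the rest of the paper $\kappa=\pi(1+1/\sqrt3)$; note that $\kappa<5$.
Apart from the value of the constant, the following result is
\cite[Lemma 5]{CIL}.

\begin{prop}\label{p:fact}
Let $E,F$ be JB$^*$-triples and let $V$ be a bilinear form of norm one on
$E\times F$. Then there are linear operators $S$ on $E$ and $T$ on $F$, with values
in Hilbert spaces, such that $\norm S\norm T\le3+\kappa$ and
$$\abs{V(x,y)}\le\norm{Sx}\norm{Ty}\qquad(x\in E,\ y\in F).$$
\end{prop}

The plan of the proof is the one used for C$^*$-algebras in \cite{Haa} (see also
\cite{Kai}, and \cite{Pis} for the use of fourth moments): make $V$ attain its
norm, and then estimate its real and imaginary parts separately.
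Lemma~\ref{l:second} allows us to follow this plan in an arbitrary triple.

Suppose that $V(e,f)=\norm V=1$ for unit vectors $e,f$, and put
$\varphi=V(\cdot,f)$ and $\psi=V(e,\cdot)$. Then the inequality $\Re V(u,v)\le1$
can be rewritten as
\begin{equation}\label{eq:max}
\Re V(u-e,v-f)\le\Re\varphi(e-u)+\Re\psi(f-v)\qquad(\norm u,\norm v\le1).
\end{equation}
We begin with the imaginary part.

\begin{lemma}\label{l:im}
Let $A,B$ be JBW$^*$-algebras with units $e,f$, and let $V$ be a bilinear form on
$A\times B$ with $V(e,f)=\norm V=1$. Then there are states $\rho$ on $A$ and
$\sigma$ on $B$ such that, for all self-adjoint $a\in A$ and $b\in B$,
$$2\abs{\Im V(a,b)}\le\kappa\bigl(\rho(a^2)+\sigma(b^2)\bigr).$$
\end{lemma}

\begin{proof}
\emph{Step 1: projections.} The functionals $\varphi,\psi$ in \eqref{eq:max} are
states. Given projections $p\in A$, $r\in B$ and a real number $s$, the elements
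$u=e-\frac{2}{1+is}\,p$ and $v=f-\frac{2s}{s+i}\,r$ are unitary. Since
$(1+is)(s+i)=i(1+s^2)$, inequality \eqref{eq:max} reduces for them to
$2s\Im V(p,r)\le\varphi(p)+s^2\psi(r)$. As $s$ is arbitrary,
\begin{equation}\label{eq:proj}
\abs{\Im V(p,r)}\le\varphi(p)^{1/2}\psi(r)^{1/2}.
\end{equation}

\emph{Step 2: self-adjoint elements.} Put
$w(t)=\int_0^{\abs t}(1+s^2)\,ds=\abs t+\abs t^3/3$. For self-adjoint $a\in A$ and
$n\in\mathbb N$ let $p_k^\pm$ ($k\ge1$) be the spectral projection of $\pm a$ for
the interval $[k/n,\infty)$. As $n\to\infty$ we have, in norm,
$$\frac1n\sum_k(p_k^+-p_k^-)\to a,\qquad
w_n:=\frac1n\sum_k\Bigl(1+\frac{k^2}{n^2}\Bigr)(p_k^++p_k^-)\to w(a),$$
the sums being finite. By the Cauchy--Schwarz inequality,
$$\Bigl(\frac1n\sum_{k,\pm}\varphi(p_k^\pm)^{1/2}\Bigr)^2
\le\Bigl(\frac2n\sum_{k\ge1}\frac1{1+k^2/n^2}\Bigr)\varphi(w_n)
\le\pi\,\varphi(w_n).$$
Approximate a self-adjoint $b\in B$ in the same way, apply \eqref{eq:proj} term by
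term and let $n\to\infty$. This gives
\begin{equation}\label{eq:w}
\abs{\Im V(a,b)}\le\pi\,\varphi(w(a))^{1/2}\,\psi(w(b))^{1/2}.
\end{equation}

\emph{Step 3: random signs.} Take finitely many self-adjoint $a_j\in A$ and
$b_j\in B$ with $d:=\sum_ja_j^2\le e$ and $\sum_jb_j^2\le f$. Put
$a=\sum_j\varepsilon_ja_j$ and $b=\sum_j\varepsilon_jb_j$, where the
$\varepsilon_j$ are independent uniform signs. For self-adjoint $x,y$ in a
C$^*$-algebra,
$$(xy+yx)^2+\bigl(i(xy-yx)\bigr)^2=2(xy^2x+yx^2y),$$
so $4(a_j\circ a_k)^2\le2(U_{a_j}a_k^2+U_{a_k}a_j^2)$ by the Shirshov--Cohn
theorem. From $a^2=d+2\sum_{j<k}\varepsilon_j\varepsilon_k\,a_j\circ a_k$ we thus
get $\EE a^2=d\le e$ and
$$\EE a^4=d^2+4\sum_{j<k}(a_j\circ a_k)^2\le d^2+2\sum_jU_{a_j}d\le d^2+2d\le3e.$$
The Cauchy--Schwarz inequality for the probability measure
$g\mapsto\EE\varphi(g(a))$ on $\mathbb R$ now yields $\EE\varphi(\abs a)\le1$ and
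$\EE\varphi(\abs a^3)\le\sqrt3$. Hence $\pi\,\EE\varphi(w(a))\le\kappa$, and
likewise for $b$. By \eqref{eq:w},
$\sum_j\Im V(a_j,b_j)=\EE\Im V(a,b)\le\kappa$. By homogeneity and the
arithmetic--geometric mean inequality, arbitrary finite self-adjoint families
therefore satisfy
\begin{equation}\label{eq:fam}
2\sum_j\Im V(a_j,b_j)\le
\kappa\Bigl\|\sum_ja_j^2\Bigr\|+\kappa\Bigl\|\sum_jb_j^2\Bigr\|.
\end{equation}

\emph{Step 4: separation.} Let $X$ be the product of the weak$^*$-compact state
spaces of $A$ and $B$. The functions
$$(\rho,\sigma)\mapsto
\sum_j\bigl(\kappa\rho(a_j^2)+\kappa\sigma(b_j^2)-2\Im V(a_j,b_j)\bigr)$$
form a convex cone in $C(X,\mathbb R)$. By \eqref{eq:fam} it misses the open cone of
strictly negative functions. The Hahn--Banach theorem gives a probability measure
on $X$ for which all these functions have non-negative integral, and its
barycenter $(\rho,\sigma)$ is the required pair.
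\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:fact}]
The conclusion passes to restrictions, so we are free to extend $V$ without
changing its norm. The limit of $V(x_n,y_n)$ along a free ultrafilter extends $V$
from the constant sequences to $\ell_\infty(E)\times\ell_\infty(F)$, where it takes
the value $1$ at a pair $(x_0,y_0)$ of unit vectors. Extend this form
weak$^*$-continuously in the first variable to $M=\ell_\infty(E)^{**}$. By the
Krein--Milman theorem $V(e,y_0)=1$ for an extreme point $e$ of $B_M$. Then extend
it in the same way in the second variable to $N=\ell_\infty(F)^{**}$, and find an
extreme point $f$ of $B_N$ with $V(e,f)=1$. Now $e$ and $f$ are tripotents and
\eqref{eq:max} holds on $M\times N$.

Inequality \eqref{eq:max} is the hypothesis of Lemma~\ref{l:second} for the triple
$M\oplus^{\ell_\infty}N$, the point $(e,f)$, the functional
$(x,y)\mapsto\varphi(x)+\psi(y)$ and $q=\Re V$. At $(x,y)$ and at $(ix,-iy)$ the
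left-hand side of \eqref{eq:second} equals
$$\Re V(x-Q(e)x,\,y-Q(f)y)\quad\text{and}\quad\Re V(x+Q(e)x,\,y+Q(f)y),$$
respectively, and the last term of \eqref{eq:second} takes opposite values.
Averaging the two inequalities we obtain
\begin{equation}\label{eq:re}
\Re V(x,y)+\Re V(Q(e)x,Q(f)y)\le\norm x_\varphi^2+\norm y_\psi^2
\qquad(x\in M,\ y\in N).
\end{equation}
In particular, for self-adjoint $a\in M_2(e)$ and $b\in N_2(f)$,
\begin{equation}\label{eq:resa}
2\abs{\Re V(a,b)}\le\varphi(a^2)+\psi(b^2).
\end{equation}

Let $\rho,\sigma$ be given by Lemma~\ref{l:im} for the restriction of $V$ to
$M_2(e)\times N_2(f)$. For $x\in M$ and $y\in N$ write $Q(e)x=a_1+ia_2$ and
$Q(f)y=b_1+ib_2$, with $a_j\in M_2(e)$ and $b_j\in N_2(f)$ self-adjoint. Then
$$\Re V(Q(e)x,Q(f)y)=\Re\bigl(V(a_1,b_1)-V(a_2,b_2)\bigr)
-\Im\bigl(V(a_1,b_2)+V(a_2,b_1)\bigr).$$
So \eqref{eq:re}, \eqref{eq:resa} and Lemma~\ref{l:im} give
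$2\Re V(x,y)\le\alpha(x)^2+\beta(y)^2$, where
$$\begin{aligned}
\alpha(x)^2&=2\norm x_\varphi^2+(\varphi+\kappa\rho)(a_1^2+a_2^2),\\
\beta(y)^2&=2\norm y_\psi^2+(\psi+\kappa\sigma)(b_1^2+b_2^2).
\end{aligned}$$
Since $a_1^2+a_2^2=P_2(e)x\circ(P_2(e)x)^*$, the function $\alpha$ is a pre-Hilbert
semi-norm with $\alpha(x)^2\le(3+\kappa)\norm x^2$, and the same holds for $\beta$.
Replacing $(x,y)$ by $(\lambda x,y/\abs\lambda)$ and optimizing over
$\lambda\in\mathbb C\setminus\{0\}$, we arrive at
$\abs{V(x,y)}\le\alpha(x)\beta(y)$. It remains to take for $S$ and $T$ the
canonical maps into the Hilbert spaces associated with $\alpha$ and $\beta$.
\end{proof}

\section{Proof of the Barton--Friedman conjecture}\label{s:proof}

The main theorem is obtained by combining the two preceding sections.

\begin{proof}[Proof of Theorem~\ref{t:main}]
We may assume that $\norm V=1$. Take $S$ and $T$ from Proposition~\ref{p:fact}, and
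put $K=4/\sqrt{3+\kappa}>\sqrt2$. Corollary~\ref{c:little}, applied to $S$ and to
$T$, provides norm-one functionals $\varphi\in E^*$ and $\psi\in F^*$ with
\[
\abs{V(x,y)}\le\norm{Sx}\norm{Ty}
\le K^2(3+\kappa)\norm x_\varphi\norm y_\psi
=16\norm x_\varphi\norm y_\psi.\qedhere
\]
\end{proof}

The version for JBW$^*$-triples, also proved in \cite{HKPP} with a larger constant,
requires little more.

\begin{thm}
If $E$ and $F$ are JBW$^*$-triples and $V$ is separately weak$^*$-continuous, then
the functionals in Theorem~\ref{t:main} can be chosen in $E_*$ and $F_*$.
\end{thm}

\begin{proof}
Let $V,S,T$ be as above and let $H$ be the closure of $T(F)$. For $x\in E$ the rule
$Ty\mapsto V(x,y)$ defines an element $S'x$ of the Hilbert space $H^*$. The map
$S'$ is linear, $\norm{S'x}\le\norm{Sx}$, and
$\abs{V(x,y)}\le\norm{S'x}\norm{Ty}$. The functional $x\mapsto(S'x)(\xi)$ belongs
to $E_*$ for $\xi\in T(F)$, and by density for all $\xi\in H$. Thus $S$ can be
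replaced by the weak$^*$-to-weak continuous operator $S'$. Replace $T$ next in the
same manner, and use Theorem~\ref{t:little} instead of Corollary~\ref{c:little}.
\end{proof}

\begin{remark}\label{r:CIL}
By \cite[Lemma 5]{CIL}, Proposition~\ref{p:fact} holds with $2(1+2\sqrt3)$ in place
of $3+\kappa$. If this is quoted, as it is in \cite{HKPP}, then
Section~\ref{s:fact} can be omitted. Section~\ref{s:little} and the three lines
proving Theorem~\ref{t:main} then give the conjecture with any constant above
$4(1+2\sqrt3)$, which is half of the bound in \cite{HKPP}.
\end{remark}

\begin{remark}
It is known that no constant below $\sqrt2$ is admissible in
Corollary~\ref{c:little} (see \cite{KPP}). For instance, on the Hilbert space
$\mathbb C^2$ one has $\norm x_\psi^2=\frac12(\norm x^2+\abs{\psi(x)}^2)$, and it
suffices to test the identity operator on the kernel of $\psi$. So the infimum of
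the admissible constants for general JB$^*$-triples, asked for in \cite{KPP},
equals $\sqrt2$. Our argument does not decide whether $K=\sqrt2$ itself is
admissible, and we make no claim of optimality for the constant $16$.
\end{remark}

\end{document}
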